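\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\lis}{\operatorname{lis}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Increasing subsequences and cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a law of large numbers for the first row of the Robinson--Schensted
  tableau of a random permutation of given cycle type. If the permutation has
  about $\alpha\sqrt n$ fixed points and a proportion $p$ of its entries lie in
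  $2$-cycles, the first row has length asymptotic to $\gamma(\alpha,p)\sqrt n$.
  We show that $\gamma(\alpha,p)=2$ exactly when $\alpha$ is at most a critical
  value $\alpha_c(p)$, and that $0<\alpha_c(p)<1$ whenever $0<p<1$. The two
  extreme cases are the slow bond threshold $\alpha_c(0)=0$ of Basu,
  Sidoravicius and Sly and the threshold $\alpha_c(1)=1$ of Baik and Rains for
  involutions. Our results prove a conjecture of Dubach, and show that the
  formula of Baik and Rains does not extend to any $p<1$.
\end{abstract}

\maketitle

\section{Introduction}

In 2001, Baik and Rains \cite{BR} found that the longest increasing subsequence
of a random involution undergoes a phase transition as the number of fixed
points grows. In this paper we show that their transition is one point of a
critical curve which governs all conjugacy classes of the symmetric group. We
first fix some notation and recall what is known.

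Let $\Sym_n$ be the group of permutations of $\{1,2,\ldots,n\}$. For
$\sigma\in\Sym_n$, let $m_i(\sigma)$ be the number of its cycles of length $i$,
and let $\lis(\sigma)$ be the length of its longest increasing subsequence. For
example, $\sigma=527418396$ has the cycles $(2)$, $(4)$, $(1\,5)$, $(3\,7)$ and
$(6\,8\,9)$, so that $m_1(\sigma)=m_2(\sigma)=2$, while $\lis(\sigma)=4$. By
Schensted's theorem, $\lis(\sigma)$ is the length of the first row of the
insertion tableau $P(\sigma)$. For a uniformly random $\sigma\in\Sym_n$ it is
asymptotic to $2\sqrt n$ \cite{LS,VK}.

Several features of $P(\sigma)$ are insensitive to the cycle type. McKay, Morse
and Wilf \cite{MMW} proved that a fixed subtableau occurs in $P(\sigma)$ with the
same limiting probability for a random involution as for a random permutation,
and their argument covers every conjugacy class with $o(n)$ fixed points. Kim
\cite{Kim} obtained $q$-analogs of the result for involutions and a version for
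pairs of tableaux. Dubach \cite{Dubach} showed that all conjugacy classes with
$o(n)$ fixed points also share the same limit shape.

The first row behaves differently. Put
\[
b(\alpha)=\begin{cases}2&\text{if }0\le\alpha\le1,\\
\alpha+1/\alpha&\text{if }\alpha\ge1.\end{cases}
\]
Baik and Rains \cite{BR} proved that a random involution $\sigma_n\in\Sym_n$ with
$(\alpha+o(1))\sqrt n$ fixed points satisfies
\begin{equation}\label{eq:BR}
\lis(\sigma_n)/\sqrt n\longrightarrow b(\alpha)\qquad\text{in probability.}
\end{equation}
Their proof rests on exact formulas which are special to involutions. Kammoun
\cite{Kam1,Kam2,Kam3} obtained laws of large numbers and Tracy--Widom
fluctuations for other conjugacy classes under restrictions on the number of
cycles. For an arbitrary class with $(\alpha+o(1))\sqrt n$ fixed points, Dubach
\cite[Section~2.1]{Dubach} showed that $\lis(\sigma_n)/\sqrt n$ is asymptotically
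between $2$ and $\alpha+2\sqrt3$. He conjectured that the limit is $2$ when
$\alpha=0$, and suggested, more tentatively, that \eqref{eq:BR} might hold in
general.

A related problem has a different answer. Take a Poisson point process in a
square and add independent points along the diagonal. Basu, Sidoravicius and Sly
\cite{BSS} proved that the extra points increase the constant $2$ however small
their density is. This is the counterpart for increasing subsequences of the
slow bond problem of Janowsky and Lebowitz \cite{JL}; see also \cite{SSZ}.

We can now state our results. The first says that the limit always exists and
that it depends only on the cycles of length one and two.

\begin{thm}\label{thm:lln}
  There is a continuous function $\gamma:[0,\infty)\times[0,1]\to[2,\infty)$,
  weakly increasing in the first variable and weakly decreasing in the second,
  with the following property. If $\sigma_n$ is uniformly distributed on a
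  conjugacy class of $\Sym_n$ and
  \[
  m_1(\sigma_n)/\sqrt n\to\alpha,\qquad 2m_2(\sigma_n)/n\to p,
  \]
  then $\lis(\sigma_n)/\sqrt n\to\gamma(\alpha,p)$ in probability.
\end{thm}

For a real number $x$ we write $x_+=\max(x,0)$.

\begin{thm}\label{thm:bounds}
  For every $A\ge0$ there is a constant $c>0$ such that, for $0\le\alpha\le A$
  and $0\le p\le1$,
  \[
  b\bigl(\alpha+c(1-p)\bigr)\le\gamma(\alpha,p)\le\sqrt{4+(\alpha-cp)_+^2}.
  \]
\end{thm}

These bounds give the phase diagram, which is our main result.

\begin{thm}\label{thm:phase}
  There is a weakly increasing, right-continuous function
  $\alpha_c:[0,1]\to[0,1]$ such that $\gamma(\alpha,p)=2$ if and only if
  $\alpha\le\alpha_c(p)$. It satisfies $\alpha_c(0)=0$, $\alpha_c(1)=1$ and
  \[
  cp\le\alpha_c(p)\le1-c(1-p)
  \]
  for an absolute constant $c>0$. In particular, $0<\alpha_c(p)<1$ whenever
  $0<p<1$.
\end{thm}

The values $\alpha_c(0)=0$ and $\alpha_c(1)=1$ come from \cite{BSS} and
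\cite{BR}. What is new is the behavior in between, where no exact formula is
known. Any positive proportion of $2$-cycles destroys the slow bond phenomenon:
a small multiple of $\sqrt n$ fixed points then has no effect on the limit. In
the other direction, a random involution has about $\sqrt n$ fixed points, so it
sits at the critical point $(\alpha,p)=(1,1)$. Moving any positive proportion of
its entries from $2$-cycles into longer cycles lengthens the first row by a
factor greater than one. We do not find the exact value of $\alpha_c(p)$.

We also settle both questions of Dubach.

\begin{cor}\label{cor:dubach}
  If the law of $\sigma_n\in\Sym_n$ is invariant under conjugation and
  $m_1(\sigma_n)/\sqrt n\to0$ in probability, then $\lis(\sigma_n)/\sqrt n\to2$
  in probability. On the other hand, $\gamma(\alpha,p)>b(\alpha)$ for all $p<1$
  and $\alpha\ge1$.
\end{cor}

The reason for the transition is the following. A $2$-cycle contributes two
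points to the diagram of a permutation, and they are mirror images in the
diagonal. An increasing subsequence cannot use both, so two points that would
each have been useful count only once. This loss competes with the gain from
the fixed points. Comparing the effects of two parameters is the strategy of
Aizenman and Grimmett \cite{AG} in percolation. The difficulty here is that the
loss is much smaller than the gain when the optimal path crosses the diagonal
steeply. Since visits to the diagonal are themselves rare, it is not enough to
know that steep paths are unlikely. We overcome this by showing that the weight
of a steep configuration is dominated by that of the configurations into which
it evolves.

The paper is arranged as follows. In Section~\ref{s:points} we pass from
permutations to point sets and prove Theorem~\ref{thm:lln}. In
Section~\ref{s:boundary} we derive exact formulas for the gain and the loss, and
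prove Theorems~\ref{thm:bounds} and \ref{thm:phase} and
Corollary~\ref{cor:dubach}. The lemma which compares gain and loss is proved in
Section~\ref{s:key}. Section~\ref{s:further} contains some open questions.

\section{Permutations and point sets}\label{s:points}

A \emph{chain} is a set of points in the plane which can be listed so that both
coordinates increase strictly. For a finite set $\omega$, let $L(\omega)$ be the
largest size of a chain in $\omega$. Clearly
$L(\omega\cup\omega')\le L(\omega)+L(\omega')$. If $\omega$ is a homogeneous
Poisson process in a rectangle with $a$ points on average, then
$\E L(\omega)\le2\sqrt a$, and $L(\omega)/\sqrt a\to2$ in probability as
$a\to\infty$; see \cite{AD,LS,VK}. Rectangles always have sides parallel to the
axes, and $s(Q)$ denotes the width plus the height of a rectangle $Q$. For the
Mecke formula, the perturbation formula and the Harris inequality for Poisson
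processes we refer to \cite[Chapters 4, 19 and 20]{LP}.

\begin{defn}
  For $\alpha\ge0$ and $0\le p\le1$, let $\Pi=\Pi_{\alpha,p}$ be the random
  subset of $(0,\infty)^2$ formed by three independent Poisson processes:
  \begin{itemize}
  \item \emph{single points} $(x,y)$, with intensity $(1-p)\,dx\,dy$;
  \item \emph{pairs} $\{(x,y),(y,x)\}$ with $x<y$, with intensity $p\,dx\,dy$;
  \item \emph{diagonal points} $(x,x)$, with intensity $\alpha\,dx$.
  \end{itemize}
  We put $F(x,y)=L(\Pi\cap((0,x]\times(0,y]))$ and $h_t=F(t,t)$.
\end{defn}

The points of $\Pi$ strictly above the diagonal form a Poisson process of
intensity one, and so do the points strictly below it. We call these the two
\emph{halves} of $\Pi$. The law of $\Pi$ is invariant under translation along
the diagonal.

\begin{lem}\label{lem:gamma}
  The ratio $h_t/t$ converges in $L^1$ to a constant $\gamma(\alpha,p)\ge2$, and
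  $\E h_t\le\gamma(\alpha,p)t$. The function $\gamma$ is continuous, weakly
  increasing in $\alpha$ and weakly decreasing in $p$. Moreover, the processes
  $\Pi=\Pi_{\alpha,p}$ and $\Pi'=\Pi_{\alpha',p'}$ can be coupled so that
  \begin{equation}\label{eq:couple}
  \E L\bigl((\Pi\triangle\Pi')\cap(0,t]^2\bigr)
  \le\bigl(|\alpha-\alpha'|+4\sqrt{|p-p'|}\bigr)t.
  \end{equation}
\end{lem}
\begin{proof}
  Chains in $(0,u]^2$ and $(u,t]^2$ can be concatenated, and
  $\E h_t\le(\alpha+4)t$. Hence the subadditive ergodic theorem gives the limit
  and the bound on $\E h_t$. For an integer $r$, the $r-1$ squares
  \[
  \bigl(\tfrac{j-1}{r}t,\tfrac jrt\bigr]\times
  \bigl(\tfrac jrt,\tfrac{j+1}{r}t\bigr],\qquad 1\le j<r,
  \]
  lie above the diagonal, and their chains can be concatenated. Thus
  $\gamma\ge2(1-1/r)$ for all $r$.

  For the coupling, take two independent Poisson processes of intensity one,
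  one on each side of the diagonal, and give their points independent uniform
  marks in $[0,1]$. Let the upper process be the upper half of $\Pi$. Let the
  lower half consist of the mirror images of the upper points with mark at most
  $p$ and of the lower points with mark greater than $p$. Couple the diagonal
  points monotonically in $\alpha$. Then $\Pi\triangle\Pi'$ consists of two
  Poisson processes of intensity $|p-p'|$ below the diagonal and one of
  intensity $|\alpha-\alpha'|$ on it. This gives \eqref{eq:couple}, the
  continuity of $\gamma$ and the monotonicity in $\alpha$.

  Finally, let $D_z$ be the increase of $h_t$ when a point $z$ is added, and let
  $z^*$ be the mirror image of $z$. No chain contains both $z$ and $z^*$, so
  adding both increases $h_t$ by $\max(D_z,D_{z^*})$. By the perturbation
  formula, $\frac{\partial}{\partial p}\E h_t$ is the integral of
  $\E[\max(D_z,D_{z^*})-D_z-D_{z^*}]\le0$ over the points $z\in(0,t]^2$ above
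  the diagonal.
\end{proof}

\begin{lem}\label{lem:rect}
  Let $\gamma=\gamma(\alpha,p)$ and $\eta>0$. With probability tending to $1$ as
  $t\to\infty$, every rectangle $Q\subset[0,t]^2$ satisfies
  \[
  L(\Pi\cap Q)\le\frac\gamma2\,s(Q)+\eta t.
  \]
\end{lem}
\begin{proof}
  Note that $2\sqrt{\operatorname{area}(Q)}\le s(Q)\le\gamma s(Q)/2$. Hence,
  with probability tending to $1$, the bound $\gamma s(Q)/2+\eta t/3$ holds for
  the chains of either half of $\Pi$ in every rectangle $Q\subset[0,t]^2$, and
  for the chains of $\Pi$ in every square $Q=[u,v]^2\subset[0,t]^2$. Indeed, it
  suffices to check this, with a smaller $\eta$, for the finitely many
  rectangles whose corners lie on a grid of mesh $t/r$ with $r$ large and fixed.

  Given a chain in $Q$, join the lower left corner of $Q$, the points of the
  chain and the upper right corner of $Q$ by line segments. Cut this curve at
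  the first and last points $(u,u)$ and $(v,v)$ at which it meets the diagonal,
  if there are any. The middle part lies in $[u,v]^2$, and each other part lies
  on one side of the diagonal. The values of $s$ for the rectangles spanned by
  the parts add up to $s(Q)$, so we may add the bounds.
\end{proof}

Now fix a permutation $\tau\in\Sym_n$ with $m_1$ fixed points and $m_2$ cycles of
length two, and put
\[
t=\sqrt{n-m_1},\qquad\alpha_n=m_1/t,\qquad p_n=2m_2/t^2.
\]
Let $U_1,\ldots,U_n$ be independent and uniform on $[0,t]$, and let
\[
\omega=\{(U_i,U_{\tau(i)}):1\le i\le n\}.
\]
Replacing each $U_i$ by its rank turns $\omega$ into the diagram of a uniformly
random conjugate $\sigma_n$ of $\tau$, so that $L(\omega)=\lis(\sigma_n)$. This
construction is due to Dubach \cite{Dubach}, who extended the one for
involutions in \cite{BR}.

\begin{lem}\label{lem:local}
  Let $\ell=\lfloor t^{1/4}\rfloor$, and let $Q\subset[0,t]^2$ be a rectangle
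  with $s(Q)\le2\ell$. The total variation distance between the laws of
  $\omega\cap Q$ and $\Pi_{\alpha_n,p_n}\cap Q$ is $O(t^{-1/4})$, uniformly in
  $Q$ and $\tau$.
\end{lem}
\begin{proof}
  A variable $U$ which belongs to a cycle of length at least three occurs in
  exactly two points, $z=(U',U)$ and $z'=(U,U'')$, where $U'$, $U$ and $U''$ are
  three different variables. We replace the occurrence of $U$ in $z'$ by an
  independent copy, for one such variable after another.

  Consider one step. Let $\xi$ be the set of all other points, and let $\varphi$
  be a function with values in $[0,1]$ which depends only on the points in $Q$.
  The step does not change the law of $(\xi,z)$ or of $(\xi,z')$. The quantity
  \[
  \varphi(\xi\cup\{z,z'\})-\varphi(\xi\cup\{z\})-\varphi(\xi\cup\{z'\})
  +\varphi(\xi)
  \]
  has absolute value at most $2$, and it vanishes unless $z,z'\in Q$. This event
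  has probability at most $(2\ell/t)^3$ before and after the step. Hence the
  step changes $\E\varphi$ by at most $4(2\ell/t)^3$. There are at most $t^2$
  steps, so the total change is $O(\ell^3/t)$.

  We are left with $(1-p_n)t^2$ single points, $m_2$ pairs and $m_1$ diagonal
  points, all independent and uniform. Each meets $Q$ with probability
  $O(\ell/t)$. A binomial law with success probability $q$ is within total
  variation distance $q$ of the Poisson law with the same mean, and the lemma
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
  We have $t\sim\sqrt n$, $\alpha_n\to\alpha$ and $p_n\to p$. Write
  $\gamma=\gamma(\alpha,p)$ and fix $\eta>0$.

  By Lemmas~\ref{lem:gamma} and \ref{lem:local}, each square
  $((j-1)\ell,j\ell]^2\subset[0,t]^2$ contains a chain of $\omega$ of size at
  least $(\gamma-\eta)\ell$ with probability $1-o(1)$, uniformly in $j$. By
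  Markov's inequality, with probability tending to $1$ this holds for all but a
  proportion $\eta$ of the squares. Concatenating the chains gives the lower
  bound.

  For the upper bound, let $Q\subset[0,t]^2$ satisfy $s(Q)\le2\ell$, and put
  $X=L(\omega\cap Q)$. We claim that $\PP(X\le(\gamma+\eta)\ell)\to1$ uniformly
  in $Q$. By Lemma~\ref{lem:local} we may replace $\omega$ by
  $\Pi_{\alpha_n,p_n}$. If $Q$ misses the diagonal, we have a Poisson process
  with at most $\ell^2$ points on average. Otherwise we translate $Q$ along the
  diagonal into $[0,4\ell]^2$, and use \eqref{eq:couple} and
  Lemma~\ref{lem:rect}. This proves the claim.

  Changing one $U_i$ changes $X$ by at most $2$, and the event $X\ge k$ can be
  certified by $2k$ of the $U_i$. Talagrand's inequality
  \cite[Theorem~7.7.1]{AS} therefore gives
  \[
  \PP\bigl(X\le k-2v\sqrt{2k}\bigr)\,\PP(X\ge k)\le e^{-v^2/4}
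  \qquad(v>0).
  \]
  With the claim, this yields $\PP(X>(\gamma+2\eta)\ell)\le2e^{-c\ell}$ for large
  $n$, where $c=c(\gamma,\eta)>0$. Hence, with probability tending to $1$, we
  have $L(\omega\cap Q)\le(\gamma+2\eta)\ell$ simultaneously for all rectangles
  $Q$ with integer corners and $s(Q)\le2\ell$.

  Every chain lies on an increasing curve from $(0,0)$ to $(t,t)$. Cut the curve
  into at most $2t/(2\ell-4)+1$ pieces, each spanning a rectangle with
  $s\le2\ell-4$. Each piece lies in one of the integer rectangles above. Thus
  $L(\omega)\le(\gamma+2\eta+o(1))t$.
\end{proof}

\section{Boundary points}\label{s:boundary}

We study $h_t$ by letting the square $(0,t]^2$ grow and adding Poisson points on
its top and right sides. For independent halves and no diagonal points, this is
the familiar stationary version of Hammersley's process \cite{AD,CG}. All that
we need from it is contained in the next lemma.

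A \emph{profile} on $[0,t]$ is a weakly increasing, right-continuous function
$f$ with integer values. Let $N$ be a Poisson process of rate $\rho\in(0,1]$ on
the line, and write $N(x,t]$ for the number of its points in $(x,t]$. Define
\[
M(f)=\max_{0\le x\le t}\bigl(f(x)+N(x,t]\bigr)-f(t)\ \ge0,
\]
and let $Z(f)$ be the set of $x$ at which the maximum is attained. We write
$|Z|$ for the Lebesgue measure of $Z$.

\begin{lem}\label{lem:ladder}
  For every profile $f$ and integer $k\ge0$,
  \[
  \rho\,\E\bigl[|Z(f)|\,;\,M(f)=k\bigr]=\PP(M(f)=k+1).
  \]
\end{lem}
\begin{proof}
  Let $x$ decrease from $t$ to $0$. The function $f(x)+N(x,t]-f(t)$ starts at
  $0$, and it increases only by unit steps at the points of $N$. If $M(f)=k+1$,
  there is a unique point $y$ of $N$ at which it first steps up to $k+1$.
  Deleting $y$ gives a configuration with $M(f)=k$ and $y\in Z(f)$. Conversely,
  suppose that $M(f)=k$, and add a point $y\in Z(f)$ which is not a jump of $f$.
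  Then the maximum becomes $k+1$, and it is first reached at $y$. The identity
  now follows from the Mecke formula.
\end{proof}

The two sides of the square $(0,t]^2$ carry the profiles
\[
f_t^1(x)=F(x,t),\qquad f_t^2(x)=F(t,x)\qquad(0\le x\le t),
\]
and $f_t^1(t)=f_t^2(t)=h_t$. For $x<t$ we call a point $(x,t)$ of $\Pi$ an
\emph{arrival on side $1$}, and a point $(t,x)$ an \emph{arrival on side $2$},
at time $t$ and position $x$. An arrival on side $k$ at position $x$ replaces
$f^k(y)$ by $\max(f^k(y),f^k(x)+1)$ for all $y\ge x$. It changes the other
profile only at the corner $y=t$. Let $g_t^k$ be the length of the interval on
which $f_t^k=h_t$, and put
\[
g_t=\min(g_t^1,g_t^2).
\]

Let $N_1$ and $N_2$ be Poisson processes of rate $\rho$, independent of $\Pi$. We
use two different couplings.
\begin{itemize}
\item In \emph{Case I}, the processes $N_1$ and $N_2$ are independent.
\item In \emph{Case S}, we have $N_1=N_2$.
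\end{itemize}
In both cases we define
\[
Y_t=\max_{k=1,2}\ \max_{0\le x\le t}\bigl(f_t^k(x)+N_k(x,t]\bigr)\ \ge h_t,
\qquad \pi_t=\PP(Y_t=h_t\mid\Pi).
\]

\begin{prop}\label{prop:drift}
  In Case I we have
  \begin{equation}\label{eq:I}
  \E Y_T\le\Bigl(\rho+\frac1\rho\Bigr)T+
  \int_0^T\E\Bigl[\Bigl(\alpha+\rho-\frac1\rho-p\,g_t\Bigr)\pi_t\Bigr]dt.
  \end{equation}
  In Case S we have
  \begin{equation}\label{eq:S}
  \E Y_T\ge\Bigl(\rho+\frac1\rho\Bigr)T+
  \int_0^T\E\Bigl[\Bigl(\alpha-\frac1\rho+(1-p)g_t\Bigr)\pi_t\Bigr]dt.
  \end{equation}
\end{prop}
\begin{proof}
  The process $Y_t$ starts at $0$ and increases by unit jumps, so $\E Y_T$ is
  the integral of its expected jump rate. Put
  \[
  Z^k=\{x\in[0,t]:f_t^k(x)+N_k(x,t]=Y_t\}.
  \]
  A single point arriving on side $k$ increases $Y$ if and only if its position
  lies in $Z^k$. A pair increases $Y$, by one only, if and only if its position
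  lies in $Z^1\cup Z^2$. A diagonal point increases $Y$ if and only if
  $Y_t=h_t$. Hence the points of $\Pi$ contribute the rate
  \begin{equation}\label{eq:rate}
  (1-p)\bigl(|Z^1|+|Z^2|\bigr)+p\,|Z^1\cup Z^2|+\alpha\one\{Y_t=h_t\}.
  \end{equation}
  If $Y_t=h_t$, then $Z^k$ contains the interval on which $f_t^k=h_t$. Therefore
  \begin{equation}\label{eq:tie}
  \E|Z^1\cap Z^2|\ge\E[g_t\pi_t].
  \end{equation}

  Consider Case I. Let $M_k=M(f_t^k)$, computed with $N_k$, and let
  $q=\PP(M_1=M_2)$. The set $Z^1$ is $Z(f_t^1)$ if $M_1\ge M_2$ and is empty
  otherwise. Conditioning on $\Pi$ and $N_2$ and using Lemma~\ref{lem:ladder},
  we get $\rho\,\E|Z^1|=\PP(M_1>M_2)$, and similarly for $Z^2$. So the mean of
  \eqref{eq:rate} is
  \[
  \rho^{-1}(1-q)-p\,\E|Z^1\cap Z^2|+\alpha\E\pi_t.
  \]
  A new point of $N_1$ increases $Y$ if and only if $M_1\ge M_2$, and similarly
  for $N_2$. These points contribute the mean rate $\rho(1+q)$. The total is
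  \[
  \rho+\rho^{-1}-(\rho^{-1}-\rho)q+\alpha\E\pi_t-p\,\E|Z^1\cap Z^2|.
  \]
  Since $q\ge\E\pi_t$ and $\rho\le1$, \eqref{eq:I} follows from \eqref{eq:tie}.

  In Case S, let $f=\max(f_t^1,f_t^2)$. Then $Y_t=h_t+M(f)$ and
  $Z^1\cup Z^2=Z(f)$, so Lemma~\ref{lem:ladder} gives
  $\rho\,\E|Z^1\cup Z^2|=1-\E\pi_t$. Every new point of $N_1=N_2$ increases $Y$.
  The total mean rate is therefore
  \[
  \rho+\rho^{-1}(1-\E\pi_t)+(1-p)\E|Z^1\cap Z^2|+\alpha\E\pi_t,
  \]
  and \eqref{eq:tie} gives \eqref{eq:S}.
\end{proof}

The following lemma, which is proved in Section~\ref{s:key}, shows that the
terms containing $g_t$ are not negligible. The constant does not depend on $T$,
even though $\E\pi_t$ may tend to zero.

\begin{lem}\label{lem:key}
  For every $A\ge0$ there is a constant $c_0\in(0,1]$ with the following
  property. Let $\alpha\le A$ and $1/(A+1)\le\rho\le1$. In Case I with
  $p\le1/2$, and in Case S with any $p$, we have for all $T$
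  \[
  \int_0^T\E[g_t\pi_t]\,dt\ge c_0\int_0^T\E\pi_t\,dt-1.
  \]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
  We show that $c=c_0/2$ works. For the upper bound, assume first that
  $p\le1/2$, and choose $\rho\in(0,1]$ with $1/\rho-\rho=(\alpha-c_0p)_+$. Then
  $1/\rho\le A+1$. By \eqref{eq:I} and Lemma~\ref{lem:key},
  \[
  \E h_T\le\E Y_T\le(\rho+1/\rho)T+1,
  \]
  and hence $\gamma(\alpha,p)\le\rho+1/\rho=\sqrt{4+(\alpha-c_0p)_+^2}$. For
  $p>1/2$ we use $\gamma(\alpha,p)\le\gamma(\alpha,1/2)$.

  For the lower bound, put $a=\alpha+c_0(1-p)\le A+1$. Since $b$ is weakly
  increasing, it suffices to prove that $\gamma=\gamma(\alpha,p)\ge b(a)$. This
  is clear if $a\le1$. If $a>1$, take $\rho=1/a$. By \eqref{eq:S} and
  Lemma~\ref{lem:key}, in Case S we have
  \begin{equation}\label{eq:low}
  \E Y_T\ge(a+1/a)T-1.
  \end{equation}
  On the other hand, Lemma~\ref{lem:rect} and the law of large numbers give
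  \[
  f_T^k(x)\le\frac\gamma2(T+x)+o(T),\qquad
  N_k(x,T]\le\frac\gamma2(T-x)+o(T)
  \]
  in probability, uniformly in $x$; here we used $\rho\le1\le\gamma/2$. Thus
  $Y_T\le\gamma T+o(T)$ in probability. The ratios $Y_T/T$ are uniformly
  integrable because $Y_T\le h_T+N_1(0,T]$. Hence $\E Y_T\le\gamma T+o(T)$, and
  \eqref{eq:low} gives $\gamma\ge a+1/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
  By Theorem~\ref{thm:bounds} we have $\gamma(0,p)=2$, and $\gamma(\alpha,p)>2$
  for $\alpha>1$. Since $\gamma$ is continuous and monotone in each variable,
  the set of $\alpha$ with $\gamma(\alpha,p)=2$ is an interval $[0,\alpha_c(p)]$,
  and $\alpha_c$ is weakly increasing. If $p_j$ decreases to $p$, then
  $\gamma(\lim_j\alpha_c(p_j),p)=2$, so $\alpha_c$ is right-continuous. The two
  inequalities follow from Theorem~\ref{thm:bounds} with $A=1$. By \eqref{eq:BR}
  and Theorem~\ref{thm:lln} we have $\alpha_c(1)=1$. Finally, the theorem of
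  Basu, Sidoravicius and Sly \cite{BSS} states that $\lim_t\E h_t/t>2$ when $p=0$
  and $\alpha>0$. This means that $\alpha_c(0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dubach}]
  By compactness and the continuity of $\gamma$, Theorem~\ref{thm:lln} implies
  that
  \[
  \lis(\sigma_n)/\sqrt n-\gamma(m_1/\sqrt n,\,2m_2/n)\to0
  \]
  in probability, uniformly over the classes with $m_1\le\sqrt n$. Conditioning
  on the class and using $2\le\gamma(\alpha,p)\le\sqrt{4+\alpha^2}$, we get the
  first statement. The second follows from Theorem~\ref{thm:bounds}, since $b$
  is strictly increasing on $[1,\infty)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{s:key}

Throughout this section the hypotheses of Lemma~\ref{lem:key} are in force. By
\emph{the profiles at time $t$} we mean the two profiles $f_t^1$ and $f_t^2$ in
Case I, and the single profile $\max(f_t^1,f_t^2)$ in Case S. We write $\E_N$ and
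$\PP_N$ for averaging over $N_1$ and $N_2$ only. In both cases
\[
\pi_t=\prod_f\PP_N(M(f)=0),
\]
where the product is over the profiles at time $t$.

Let $K\ge1$ be a constant to be chosen later, and put $\theta=1/(20K)$. We work
with the smoother weight
\[
W_t=\prod_f\E_N\theta^{M(f)},\qquad\text{which satisfies}\quad
\pi_t\le W_t\le1.
\]
For an integer $i\ge1$, let $\mathcal A_i(t)$ be the event that $iK\le t$ and
that some profile $f$ at time $t$ satisfies
\[
f(t)-f(t-iK)<i.
\]
We need two lemmas. The first says that $W_t$ and $\pi_t$ are comparable if none
of these events occurs. The second says that if one of them occurs, then $W$ is
about to grow by a large factor.

\begin{lem}\label{lem:static}
  Let $f$ be a profile on $[0,t]$ such that $f(t)-f(t-iK)\ge i$ for all integers
  $i\ge1$ with $iK\le t$. Then $\E\theta^{M(f)}\le2\,\PP(M(f)=0)$.
\end{lem}
\begin{proof}
  Let $S_1<S_2<\cdots$ be the distances from $t$ to the points of $N$ on its
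  left, multiplied by $\rho$. They form a Poisson process of rate one. Let $x_i$
  be $\rho$ times the infimum of the $s\in[0,t]$ with $f(t)-f(t-s)\ge i$, and
  let $x_i=\rho t$ if there is no such $s$. By assumption, $x_i\le iK$. Almost
  surely, $M(f)\le k$ if and only if $S_{i+k}\ge x_i$ for
  $1\le i\le f(t)-f(0)+1$.

  We claim that for every $r\ge1$ and all numbers $x_i\in[0,iK]$,
  \begin{equation}\label{eq:ratio}
  \frac{\PP(S_{i+1}\ge x_i\text{ for }i\le r)}
       {\PP(S_i\ge x_i\text{ for }i\le r)}\le e(K+2).
  \end{equation}
  Applying this to the sequences $(0,\ldots,0,x_1,x_2,\ldots)$ gives
  $\PP(M(f)\le k)\le(9K)^k\,\PP(M(f)=0)$. The lemma follows because
  $9K\theta\le1/2$.

  On the set $0<y_1<\cdots<y_r$, the density of $(S_1,\ldots,S_r)$ is
  $e^{-y_r}$, and that of $(S_2,\ldots,S_{r+1})$ is $y_1e^{-y_r}$. Hence the
  ratio in \eqref{eq:ratio} is the conditional mean of $S_1$ given that
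  $S_i\ge x_i$ for $i\le r$. The conditional density of $S_1$ is proportional to
  $G_1$, where
  \[
  G_r(y)=\one\{y\ge x_r\}e^{-y},\qquad
  G_i(y)=\one\{y\ge x_i\}\int_y^\infty G_{i+1}(y')\,dy'.
  \]
  Let $G_i'$ be defined in the same way from numbers $x_i'\ge x_i$. If
  $G'_{i+1}/G_{i+1}$ is weakly increasing, then so is the ratio of the tail
  integrals, and hence so is $G_i'/G_i$. By induction $G_1'/G_1$ is weakly
  increasing. Thus the conditional mean of $S_1$ is weakly increasing in each
  $x_i$, and it suffices to prove \eqref{eq:ratio} for $x_i=iK$.

  Put $v_r=\PP(S_i\ge iK\text{ for }i\le r)$. By the ballot theorem
  \cite{Takacs}, if $j\le r$ points are independent and uniform on $[0,rK]$,
  then with probability $1-j/r$ the $i$th smallest is at least $iK$ for all
  $i\le j$. Therefore
  \[
  e^{rK}v_r=\sum_{j=0}^{r-1}a_{r,j},\qquad
  a_{r,j}=\frac{(rK)^j}{j!}\Bigl(1-\frac jr\Bigr).
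  \]
  By the lack of memory, the numerator of \eqref{eq:ratio} is $e^Kv_{r+1}$. So
  the ratio equals $\sum_{j\le r}a_{r+1,j}\big/\sum_{j<r}a_{r,j}$. For $j<r$ we
  have
  \[
  \frac{a_{r+1,j}}{a_{r,j}}=\Bigl(1+\frac1r\Bigr)^{j-1}\frac{r+1-j}{r-j}\le2e,
  \qquad
  \frac{a_{r+1,r}}{a_{r,r-1}}=K\Bigl(1+\frac1r\Bigr)^{r-1}\le eK.
  \]
  This proves \eqref{eq:ratio}.
\end{proof}

Let $\F_t$ be the $\sigma$-field generated by $\Pi\cap(0,t]^2$. The points of
$\Pi$ outside this square are independent of $\F_t$.

\begin{lem}\label{lem:growth}
  There is a constant $c_1>0$, depending only on $A$, such that for all $K\ge1$,
  $i\ge1$ and $t$,
  \[
  \E[W_{t+i/K}\mid\F_t]\ge(c_1K)^i\,W_t\qquad\text{on }\mathcal A_i(t).
  \]
\end{lem}
\begin{proof}
  We condition on $\F_t$ throughout and assume that $\mathcal A_i(t)$ occurs.
  Put
  \[
  u=i/K,\qquad z=t-iK,\qquad y=t-iK/2.
  \]
  Let $f_t$ be a profile with $h_t-f_t(z)<i$, and let $f_{t+v}$ be the same
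  profile at a later time. After exchanging the two sides if necessary, we may
  assume that $f=f^1$ in Case I, and that $f_t(z)=f^1_t(z)$ in Case S. For
  $0\le v\le u$ define
  \begin{align*}
  V_v&=\max_{0\le x\le z}\bigl(f_{t+v}(x)+N_1(x,z]\bigr)-f_t(z),\\
  V_v'&=\max_{0\le x\le t}\bigl(f^2_{t+v}(x)+N_2(x,t]\bigr)-h_t
  \quad\text{in Case I},
  \end{align*}
  and $V_v'=0$ in Case S. Both quantities are nonnegative. Put
  $B_v=\E_N\theta^{V_v+V'_v}$. We compare $W_t$ with $B_0$, then $B_0$ with
  $B_u$, and finally $B_u$ with $W_{t+u}$.

  \smallskip
  \emph{Step 1.} We have $M(f_t)\ge N_1(z,t]+V_0-i$, and in Case I we have
  $M(f_t^2)=V_0'$. The variable $N_1(z,t]$ is independent of $(V_0,V_0')$, and
  $\E_N\theta^{N_1(z,t]}=e^{-\rho(1-\theta)iK}\le e^{-\rho iK+i}$. Hence
  \begin{equation}\label{eq:s1}
  W_t\le e^{-\rho iK}(20eK)^iB_0.
  \end{equation}

  \emph{Step 2.} Let $Z$ and $Z'$ be the sets on which the maxima defining $V_v$
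  and $V'_v$ are attained. The variable $V_v$ can change only by an arrival with
  position in $Z$, which in Case I must be on side $1$. In Case I, the variable
  $V'_v$ can change only by an arrival on side $2$ with position in $Z'$.
  Arrivals on each side have intensity one. So $\theta^{V_v+V'_v}$ decreases at
  rate at most $(|Z|+|Z'|)\theta^{V_v+V'_v}$ in Case I, and at most
  $2|Z|\theta^{V_v}$ in Case S. Lemma~\ref{lem:ladder}, applied to the
  restriction of $f_{t+v}$ to $[0,z]$, gives
  \[
  \E_N\bigl[|Z|\theta^{V_v}\bigr]\le(\rho\theta)^{-1}\E_N\theta^{V_v},
  \]
  and in Case I the same holds for $Z'$ and $V'_v$. Since $N_1$ and $N_2$ are
  independent in Case I, we obtain
  $\frac{d}{dv}\E B_v\ge-2(\rho\theta)^{-1}\E B_v$ in both cases. Therefore
  \begin{equation}\label{eq:s2}
  \E B_u\ge e^{-40i/\rho}B_0.
  \end{equation}

  \emph{Step 3.} Consider the rectangles
  \[
  Q_1=(z,y]\times(t,t+u],\qquad Q_2=(y,t]\times(t,t+u],
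  \]
  both of area $i^2/2$. In Case I, let $L_1=L(\Pi\cap Q_1)$, and let $L_2$ be the
  largest size of a chain of single points in $Q_2$. In Case S, let $L_1$ be the
  larger of $L(\Pi\cap Q_1)$ and the corresponding value for the mirror image of
  $Q_1$, and let $L_2=L(\Pi\cap Q_2)$. Let $\mathcal E$ be the event that
  $L_1\le4i$ and $L_2\ge7i$.

  The expected number of chains of size $4i$ in $Q_1$ is
  $(i^2/2)^{4i}/((4i)!)^2\le(e^2/32)^{4i}<1/4$. Hence $\PP(L_1\le4i)\ge1/2$. Both
  $B_u$ and $\one\{L_1\le4i\}$ are decreasing functions of the underlying Poisson
  processes, so they are positively correlated by the Harris inequality.

  The variable $L_2$ is independent of $(B_u,L_1)$. Indeed, in Case I the latter
  depend only on the arrivals on side $2$ and on the arrivals on side $1$ at
  positions at most $y$. In Case S they depend only on the arrivals at positions
  at most $y$. The points which define $L_2$ have intensity at least $1/2$; this
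  is where we use $p\le1/2$ in Case I. Place $7i$ congruent rectangles of area
  $1/98$ along the increasing diagonal of $Q_2$. Each contains one of these
  points with probability at least $1-e^{-1/196}\ge1/200$. We conclude that
  \begin{equation}\label{eq:s3}
  \E[B_u\one_{\mathcal E}]\ge\tfrac12\,200^{-7i}\,\E B_u.
  \end{equation}

  \emph{Step 4.} Suppose that $\mathcal E$ occurs. A chain counted by
  $f^1_t(z)=f_t(z)$ can be continued through $Q_2$, so
  \[
  h_{t+u}\ge f_t(z)+7i.
  \]
  Next, take a chain counted by $f_{t+u}(y)$ and delete its points in $Q_1$, or
  in the mirror image of $Q_1$ if it ends on side $2$. If the rest has a point
  outside $(0,t]^2$, its size is at most $f_{t+u}(z)$. Otherwise its size is at
  most $h_t$. Since $f_{t+u}(z)\le f_t(z)+V_u$ and $h_t<f_t(z)+i$, we get
  \[
  f_{t+u}(y)\le f_t(z)+V_u+5i.
  \]

  Now impose on the boundary points the conditions
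  \[
  N_1(z,y]=2i,\qquad N_1(y,t+u]=0,
  \]
  and in Case I also $N_2(t,t+u]=0$. They are independent of $(V_u,V_u')$, and
  their probability is at least
  \[
  e^{-\rho iK-2\rho u}\,\frac{(\rho iK/2)^{2i}}{(2i)!}
  \ge e^{-\rho iK-2i}\Bigl(\frac{\rho K}{4}\Bigr)^{2i}.
  \]
  Under these conditions, $f_{t+u}(x)+N_1(x,t+u]$ is at most $h_{t+u}$ for
  $x>y$, at most $f_t(z)+V_u+7i$ for $z<x\le y$, and at most $f_t(z)+V_u+2i$ for
  $x\le z$. Hence $M(f_{t+u})\le V_u$. In Case I we also have
  $M(f^2_{t+u})\le V_u'$, because $h_{t+u}\ge h_t$. It follows that
  \begin{equation}\label{eq:s4}
  W_{t+u}\ge e^{-\rho iK-2i}(\rho K/4)^{2i}\,B_u\one_{\mathcal E}.
  \end{equation}

  Combine \eqref{eq:s1}--\eqref{eq:s4}. The factors $e^{-\rho iK}$ cancel, and we
  gain $K^{2i}$ in \eqref{eq:s4} while losing only $K^i$ in \eqref{eq:s1}. Since
  $\rho\ge1/(A+1)$, the product of the remaining factors is at least $c_1^i$
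  with $c_1$ depending only on $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  Fix $K\ge1$ with $c_1K\ge10$, and put $I=\int_0^T\E W_t\,dt$. By
  Lemma~\ref{lem:growth} and $W\le1$,
  \begin{equation}\label{eq:J}
  J:=\sum_{i\ge1}\int_0^T\E[W_t\,;\,\mathcal A_i(t)]\,dt
  \le\sum_{i\ge1}10^{-i}(I+i)\le\frac I9+1.
  \end{equation}

  Next we show that $g_t$ is not usually small. Define $\varepsilon\in(0,1)$ by
  $\varepsilon\theta^{-2}(A+3K)=1/4$. If $t\ge\varepsilon$ and
  $h_{t-\varepsilon}=h_t$, then $f_t^k(t-\varepsilon)\ge h_{t-\varepsilon}=h_t$
  for $k=1,2$, so that $g_t\ge\varepsilon$. Thus, if $t\ge\varepsilon$ and
  $g_t<\varepsilon$, the last jump of $h$ up to time $t$ occurs at some time
  $v\in(t-\varepsilon,t]$.

  For each profile, $h_t+M(f_t)$ is weakly increasing in $t$. Hence $W$ is
  weakly decreasing between the jumps of $h$, and at such a jump it is
  multiplied by at most $\theta^{-2}$. So $W_t\le\theta^{-2}W_{v-}$. The jump
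  rate of $h$ at time $v$ is at most $\alpha+g_v^1+g_v^2$. Summing over the jumps,
  we obtain
  \[
  \int_0^T\E[W_t\,;\,g_t<\varepsilon]\,dt\le\varepsilon+
  \varepsilon\theta^{-2}\int_0^T\E\bigl[(\alpha+g_v^1+g_v^2)W_v\bigr]\,dv.
  \]
  If $g_v^k>iK$, then $\mathcal A_i(v)$ occurs. Therefore
  $g_v^k\le K+K\sum_i\one_{\mathcal A_i(v)}$, and the last integral is at most
  $(A+2K)I+2KJ\le(A+3K)I+2K$. By the choice of $\varepsilon$,
  \begin{equation}\label{eq:small}
  \int_0^T\E[W_t\,;\,g_t<\varepsilon]\,dt\le\frac I4+2.
  \end{equation}

  Let $\mathcal G(t)$ be the event that $g_t\ge\varepsilon$ and that no
  $\mathcal A_i(t)$ occurs. By \eqref{eq:J} and \eqref{eq:small},
  $\int_0^T\E[W_t\,;\,\mathcal G(t)]\,dt\ge I/2-3$. On $\mathcal G(t)$,
  Lemma~\ref{lem:static} gives $W_t\le4\pi_t$. Consequently
  \[
  \int_0^T\E[g_t\pi_t]\,dt\ge\frac\varepsilon4\Bigl(\frac I2-3\Bigr)
  \ge\frac\varepsilon8\int_0^T\E\pi_t\,dt-1,
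  \]
  and we may take $c_0=\varepsilon/8$.
\end{proof}

\section{Further study}\label{s:further}

We have shown that the first row of $P(\sigma)$ has a phase transition at a value
$\alpha_c(p)$ which lies strictly between $0$ and $1$ for $0<p<1$. The constants
in our bounds are very small, and we know little about the curve itself.

\begin{problem}
  Determine $\alpha_c(p)$. Is it continuous and strictly increasing? In
  particular, does $\alpha_c(p)$ tend to $1$ as $p$ increases to $1$, and does
  $\alpha_c(p)/p$ have a finite limit as $p$ decreases to $0$?
\end{problem}

For the process $\Pi_{\alpha,p}$, the value $\gamma=2$ already controls the
fluctuations. If $\alpha\le\alpha_c(p)$, then $\E h_t\le2t$ by
Lemma~\ref{lem:gamma}. Also, $h_t$ is at least the size of the longest chain in
the upper half of $\Pi\cap(0,t]^2$. This size is $\lis$ of a random involution
without fixed points having a Poisson number of cycles. By the convergence of
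moments in \cite{BR}, its distance from $2t$ has mean $O(t^{1/3})$. Hence
\[
\E|h_t-2t|=\E(h_t-2t)+2\,\E(2t-h_t)_+=O(t^{1/3}).
\]
The comparison in Section~\ref{s:points} is too crude to transfer this bound to
permutations, but it suggests the following.

\begin{conj}
  Let $\sigma_n$ be as in Theorem~\ref{thm:lln}. If $\alpha<\alpha_c(p)$, then
  the sequence $(\lis(\sigma_n)-2\sqrt n)/n^{1/6}$ is tight. If
  $\alpha>\alpha_c(p)$, then $\lis(\sigma_n)$ has Gaussian fluctuations of order
  $n^{1/4}$.
\end{conj}

For involutions with $\alpha<1$, the limit law found in \cite{BR} is the
Tracy--Widom distribution of the Gaussian symplectic ensemble, whereas for
uniform permutations it is that of the Gaussian unitary ensemble \cite{BDJ}.

\begin{problem}
  Find the limit law of $(\lis(\sigma_n)-2\sqrt n)/n^{1/6}$ when $0<p<1$ and
  $\alpha<\alpha_c(p)$.
\end{problem}

\end{document}
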